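# Efficient adaptive estimation of fractional time series with trends under two moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the semiparametric efficiency bound, for the data actually observed, in a stationary or nonstationary fractional model with a power-law trend and an unknown innovation density. We construct an estimator that attains it. The innovations need only finite variance and finite Fisher information, and the series estimate of the score may have arbitrarily many terms. The bound for the trend has a closed form involving Gamma functions of complex argument. This strengthens Theorem 1 of Robinson (2005) and corrects its assertion about trend coefficients.

## 1. Known results and what is new

Consider $y_t=\sum_j\mu_jt^{\tau_j}+x_t$, where $x_t$ is fractionally integrated of unknown order $\xi$. Let $\theta$ consist of $\xi$ and the short-memory parameters, and let $\mathcal J\ge1$ be the Fisher information of the standardized innovations.

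**Adaptive estimation.** The most general adaptive result I know for this model is Theorem 1 of Robinson [16]. It assumes:

- at least four moments, a condition that he says "seems hard to avoid";
- a series estimate of the score with $L=O(\log n)$ terms;
- preliminary estimates of $\theta$, $\mu$ and the innovation variance, all converging at the full rates.

It asserts limiting covariances $\mathcal J^{-1}\Omega_1^{-1}$ for $\theta$ and $\mathcal J^{-1}\Omega_2^{-1}$ for $\mu$, where $\Omega_1,\Omega_2$ do not depend on the shape of the density. It does not estimate a coefficient with $\tau_j=\xi$, and it proves no local optimality.

Hallin et al. [9], Hallin and Serroukh [8] and Ling [13] give local asymptotic normality (LAN) results and kernel-based adaptive estimators. As explained in [16, §5], their likelihoods include, or condition on, the unobserved infinite past.

**Linear and Gaussian theory.** Optimal linear and Gaussian estimation of the mean or trend is treated by Adenstedt [1], Yajima [20] and Dahlhaus [5]. See [18] for recent Gaussian likelihood theory and [7] for a 2026 survey. Hualde and Nielsen [10] allow unknown exponents. They work with the truncated ("type II") process and use least squares, which does not adapt to the density.

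**New results.** As in [16], the exponents are known.

1. We obtain the efficiency bound for the law of $(y_1,\dots,y_n)$ itself, as a convolution theorem and a local minimax theorem. To my knowledge, the trend bound is new for non-Gaussian innovations and non-integer $\xi$, even for the mean of stationary fractional noise.
2. We attain the bound with only two moments and no upper restriction on $L$, without sample splitting or discretization. The cases $\tau_j=\xi$ and $\tau_j=\xi-\frac12$ are included.
3. We construct the preliminary estimates under two moments.
4. For integer $\xi$, we improve Robinson's trend variance. For non-integer $\xi$, we show that a trend variance proportional to $\mathcal J^{-1}$ is impossible, and we give the correct optimal variance.

The key point is that the unobserved past is negligible for estimating $\theta$ but has a first-order effect on estimating $\mu$.

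Our estimator borrows the integration-by-parts score estimate of Beran [3] and Newey [15], with a penalty in the spirit of Cox [4]. Clipping the regressors, and combining a centred score with the residual mean, are familiar from short-memory models; see Koul and Schick [12].

## 2. Model and results

### 2.1 Model

Let $S$ be the shift on sequences indexed by $t\ge1$: $(Sx)_t=x_{t-1}$ and $(Sx)_1=0$. A power series in $S$ is a lower triangular matrix, and we use the same symbol for its $n\times n$ corner. Let $P=n^{-1}\mathbf 1\mathbf 1^\top$, and let $\pi_k(d)$ be the coefficient of $s^k$ in $(1-s)^{-d}$. Norms are Euclidean or operator norms unless marked HS (Hilbert–Schmidt).

We observe
$$y_t=\sum_{j=1}^q\mu_jt^{\tau_j}+x_t,\qquad 1\le t\le n,\qquad \tau_1<\dots<\tau_q .$$
Let $u_t=\sum_{k\ge0}\beta_k(\nu)\varepsilon_{t-k}$ for $t\in\mathbb Z$. We allow both usual definitions of $x$ (see [14]).

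- **Type I**, the model of [16]. Here $\xi=m_0+\zeta$ with $m_0\ge0$ an integer and $|\zeta|<\frac12$. We set $x=(I-S)^{-m_0}v$, where $v_t=\sum_{k\ge0}\pi_k(\zeta)u_{t-k}$.
- **Type II.** Here $x=(I-S)^{-\xi}u$ for any $\xi>-\frac12$, half-integers included. In this case put $\zeta=0$ in all formulas below.

Write $\theta=(\xi,\nu)\in\mathbb R^p$, with true value $\theta_0$, and $\beta(s;\nu)=\sum_k\beta_k(\nu)s^k$. Define
$$\alpha(s;\theta)=\frac{(1-s)^\xi}{\beta(s;\nu)},\qquad \gamma(s;\nu)=\partial_\theta\log\alpha(s;\theta)=\sum_{j\ge1}\gamma_j(\nu)s^j,\qquad \Omega=\sum_{j\ge1}\gamma_j(\nu_0)\gamma_j(\nu_0)^\top .$$
Let $\mathcal A$ be the Banach algebra of power series $\sum b_ks^k$ with $\sum(1+k)|b_k|<\infty$.

**(A)** The $\varepsilon_t$ are i.i.d. with mean $0$ and variance $\sigma^2<\infty$. They have an absolutely continuous density $f$, and $\psi=-f'/f$ satisfies $J=E\psi(\varepsilon_1)^2<\infty$.

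**(B)** $\beta(0;\nu)=1$, and $\beta(s;\nu)\ne0$ for $|s|\le1$. The map $\nu\mapsto\beta(\cdot;\nu)\in\mathcal A$ is $C^3$ near $\nu_0$. The matrix $\Omega$ is nonsingular.

**(C)** There is an estimator with $\tilde\theta-\theta_0=O_p(n^{-1/2})$.

By Wiener's lemma, $1/\beta$ has the same smoothness as $\beta$. These conditions are implied by those of [16], and Proposition 3 below supplies (C).

Put $\mathcal J=\sigma^2J$ and $\kappa=1/\mathcal J$. Integration by parts gives $E\psi(\varepsilon_1)=0$ and $E\varepsilon_1\psi(\varepsilon_1)=1$, so $\kappa\le1$.

Let $a_j=\tau_j-\xi_0$. As in [16], terms with $a_j<-\frac12$ are not estimated; denote their sum by $z^\circ$. From now on, $\mu$ and the matrix $z=(t^{\tau_j})$ contain only the terms with $a_j\ge-\frac12$. Thus $y=z\mu+z^\circ+x$.

Call $j$ *critical* if $a_j=-\frac12$. Let $D$ and $c$ be the diagonal matrices with entries
$$D_j=\begin{cases}n^{a_j+1/2},&a_j>-\frac12,\\ (\log n)^{1/2},&a_j=-\frac12,\end{cases}\qquad c_j=\frac{\Gamma(\tau_j+1)}{\beta(1;\nu_0)\Gamma(a_j+1)} .$$

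### 2.2 The information matrix

Define $\rho\ge0$, $F$ and $\omega$ by
$$\sinh^2\pi\rho=(\mathcal J-1)\sin^2\pi\zeta,$$
$$F(a)=\frac{\Gamma(1+a+i\rho)\,\Gamma(1+a-i\rho)}{\Gamma(1+a+\zeta)\,\Gamma(1+a-\zeta)},\qquad \omega=\frac{(\mathcal J-1)F(0)^2}{1+(\mathcal J-1)F(0)^2}.$$
For noncritical $j,k$ put
$$M_{jk}=\mathcal J F(a_j)F(a_k)\left\{\frac1{a_j+a_k+1}-\frac{\omega}{(a_j+1)(a_k+1)}\right\}.\tag{1}$$
For critical $j$, put $M_{jj}=(\kappa+\tan^2\pi\zeta)^{-1}$, and let the rest of that row and column vanish. Let $M^0$ be the same matrix with $\omega$ replaced by $0$. Finally, set
$$\mathcal I=\operatorname{diag}\big(\mathcal J\Omega,\ \sigma^{-2}cMc\big).$$

### 2.3 The estimator

Choose deterministic integers $L,N$ and a penalty $\lambda$ such that
$$L\to\infty,\qquad n^{-1/3}\le\lambda\to0,\qquad N\lambda\ge\log^2n,\qquad N=o(n).\tag{2}$$
If there is a critical index, condition (2) also includes $\log N=o(\log n)$. The choice $\lambda=1/\log n$, $N=\lceil\log^3n\rceil$ works in every case, with any $L\to\infty$.

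**Step 1: residuals.** Retain the terms with $\tau_j\ge\tilde\xi-\frac12-n^{-1/4}$. With probability tending to one these are exactly the columns of $z$, and we work on that event. Regress $\alpha(S;\tilde\theta)y$ on $\tilde z=\alpha(S;\tilde\theta)z$ by least squares. This gives coefficients $\tilde\mu$, residuals $\tilde e$, and $\hat\sigma^2=\|\tilde e\|^2/n$.

**Step 2: score.** Let
$$\Phi(s)=\big(\ell^{-3}\cos(\ell\operatorname{arccot}s)\big)_{1\le\ell\le L},\qquad \operatorname{arccot}s\in(0,\pi).$$
Together with the constants, these functions span the polynomials of degree at most $L$ in $s/\sqrt{1+s^2}$. This is the space used in [16, (2.5)].

Let $\hat Q$ be the sample covariance matrix of the $\Phi(\tilde e_t)$, and let $\hat\varphi$ be the sample mean of the $\Phi'(\tilde e_t)$. Put
$$\hat g=(\hat Q+\lambda I)^{-1}\hat\varphi,\qquad \hat J=\hat g^\top\hat\varphi,\qquad \hat\kappa=(\hat\sigma^2\hat J)^{-1},$$
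$$\hat\chi=\hat J^{-1}(I-P)\big(\hat g^\top\Phi(\tilde e_t)\big)_{t\le n}+P\tilde e .$$

**Step 3: weights.** Let $\tilde X$ be the $n\times p$ matrix whose $k$th column is the $k$th component of $\gamma(S;\tilde\nu)$ applied to $\tilde e$. Let $\operatorname{cl}(s)=\sqrt{n/N}\tanh(s\sqrt{N/n})$, acting entrywise on matrices. Define the infinite matrix
$$K_{tj}(\zeta)=\frac{\zeta\,\pi_{t-1}(1-\zeta)\,\pi_{j-1}(1+\zeta)}{t+j-1},\qquad t,j\ge1,\tag{3}$$
and let $K_n$ consist of its first $n$ rows.

For type I, let $\tilde\zeta$ be $\tilde\xi$ minus the nearest integer. For type II, let $\tilde\zeta=0$. Put
$$\hat\Sigma=\hat\kappa I+(1-\hat\kappa)P+K_n(\tilde\zeta)K_n(\tilde\zeta)^\top .$$
Let $\hat W$ be the matrix $\hat\Sigma^{-1}(t^{\tau_j-\tilde\xi})_{t,j}$ with its first $N$ rows set to zero.

**Step 4: update.**
$$\hat\theta=\tilde\theta-(\tilde X^\top\tilde X)^{-1}\operatorname{cl}(\tilde X)^\top\hat\chi,\qquad \hat\mu=\tilde\mu+(\hat W^\top\tilde z)^{-1}\hat W^\top\hat\chi .$$
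The proofs show that all these quantities are defined with probability tending to one.

### 2.4 Main results

**Theorem 1.** Under (A)–(C) and (2), $\mathcal I$ is positive definite and
$$\big(\sqrt n(\hat\theta-\theta_0),\ D(\hat\mu-\mu)\big)\Rightarrow N(0,\mathcal I^{-1}).$$
The two blocks of $\mathcal I$ are the limits in probability of $n^{-1}\hat J\tilde X^\top\tilde X$ and $\hat\sigma^{-2}D^{-1}\tilde z^\top\hat\Sigma^{-1}\tilde zD^{-1}$.

Let $\mathcal B$ be the set of compactly supported $C^1$ functions $b$ with $Eb(\varepsilon_1)=E\varepsilon_1b(\varepsilon_1)=0$. For $h=(h_1,h_2)$ and $b\in\mathcal B$, let $\mathbb P_{n,h,b}$ be the law of $(y_1,\dots,y_n)$ under
$$\theta_n=\theta_0+n^{-1/2}h_1,\qquad \mu_n=\mu+D^{-1}h_2,\qquad f_n=f\,(1+n^{-1/2}b).$$
For an estimator $(\theta^*,\mu^*)$, write $\mathcal E_n=(\sqrt n(\theta^*-\theta_n),D(\mu^*-\mu_n))$. The estimator is *regular* if $\mathcal E_n$ has the same limit law under $\mathbb P_{n,h,b}$ for all $(h,b)$.

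**Theorem 2.** Assume (A) and (B).

(a) The limit law of every regular estimator is the convolution of $N(0,\mathcal I^{-1})$ with some probability law.

(b) For every estimator and every bounded, continuous, symmetric loss $\ell\ge0$ with convex sublevel sets,
$$\sup_{H\text{ finite}}\ \liminf_n\ \max_{(h,b)\in H}E_{n,h,b}\,\ell(\mathcal E_n)\ \ge\ E\,\ell\big(N(0,\mathcal I^{-1})\big).$$

(c) Under (C) and (2), $(\hat\theta,\hat\mu)$ is regular. It therefore attains both bounds.

(d) If $f$ is known, so that only $b=0$ is allowed, (a) and (b) hold with $M^0$ in place of $M$. In either setting, the bounds for $\mu$ remain valid when $\theta$ is known.

**Proposition 3.** Assume (A) and (B). Suppose $\theta_0$ lies in a known compact set $[\underline\xi,\bar\xi]\times V$. Suppose also that $\nu\mapsto\beta(\cdot;\nu)\in\mathcal A$ is continuous on $V$ and takes the value $\beta(\cdot;\nu_0)$ only at $\nu_0$. Then the estimator of Section 7 satisfies (C).

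### 2.5 Comparison with earlier results

**The case $\zeta=0$.** Here $F\equiv1$ and
$$M_{jk}=\mathcal J\left\{\frac1{a_j+a_k+1}-\frac1{(a_j+1)(a_k+1)}\right\}+\frac1{(a_j+1)(a_k+1)} .$$
The first term is the information in Robinson's mean-corrected regressors, and the second is additional. For a single noncritical trend with $a\ne0$, the variance is divided by $1+(2a+1)/(\mathcal Ja^2)$. If the model contains a term with $a_j=0$, the additional information goes to estimating that coefficient, which [16] omits.

**Gaussian innovations.** Take $\mathcal J=1$, $\xi_0=\zeta$ and a constant mean. Then (1) gives the variance
$$\sigma^2\beta(1;\nu_0)^2\,\frac{\Gamma(1-2\zeta)\Gamma(2-2\zeta)}{\Gamma(1-\zeta)^2}.$$
This is Adenstedt's constant for the best linear unbiased estimator [1].

**The case $\zeta\neq0$.** Consider a single noncritical trend. Stirling's formula gives $|\Gamma(1+a+i\rho)|^4\sim4\pi^2\rho^{4a+2}e^{-2\pi\rho}$ as $\rho\to\infty$. Also $e^{2\pi\rho}\sim4\mathcal J\sin^2\pi\zeta$. Hence
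$$M^0\asymp(\log\mathcal J)^{4a+2}\qquad(\mathcal J\to\infty),\tag{4}$$
and the same holds for $M$ if $a\ne0$. Adaptation can therefore beat the best linear estimator by an arbitrarily large factor, but the gain is only polylogarithmic in $\mathcal J$.

**Corollary 4.** The assertion about trend coefficients in [16, Theorem 1] is false in general for non-integer $\xi_0$.

*Proof.* Take a single trend with $a>0$, and fix $\theta_0$ and $\sigma=1$. As preliminary estimates use the true $\theta_0$ and $\sigma$, and the least squares estimate $\tilde\mu$. These satisfy his Assumption A7, by Lemma 8 below.

His correction to $\tilde\mu$ depends on the data only through the residuals. The law of his estimation error therefore does not depend on $\mu$. If it converged to $N(0,\mathcal J^{-1}\Omega_2^{-1})$, the estimator would be regular for known $\theta$ and $f$. Theorem 2(d) would then give $\mathcal J\Omega_2\le c^2M^0$.

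Since $\Omega_2>0$ does not depend on $f$, this contradicts (4) for large $\mathcal J$. Standardized mixtures of two well-separated normal laws satisfy his assumptions and have arbitrarily large $\mathcal J$. ∎

The step that fails in [16] is (6.8) for $i=2$, whose proof is omitted there. It loses the presample term that appears in (14) below.

## 3. The presample and the trend

Put $\varepsilon^-=(\varepsilon_{1-j})_{j\ge1}$, and let $\varepsilon$ denote the vector of innovations with $t\ge1$. Let $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$. A random vector $w$ is *predictable* if each $w_t$ is $\mathcal F_{t-1}$-measurable.

**Lemma 5.** If $x$ is generated with parameter $\theta$ near $\theta_0$, then $\alpha(S;\theta)x=\varepsilon+\Lambda(\theta)\varepsilon^-$ for a deterministic matrix $\Lambda(\theta)$. Write $\Lambda=\Lambda(\theta_0)$, and let $\Lambda_n$ denote the first $n$ rows.

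(a) Locally uniformly in complex $\zeta$ with $|\operatorname{Re}\zeta|<\frac12$, we have $\|K(\zeta)\|\le C$, and row $t$ of $K(\zeta)$ has norm at most $Ct^{-1/2}$.

(b) The matrices $(I-S)K$, $K(I-S^\top)$ and $\Lambda-K$ are Hilbert–Schmidt.

(c) $\|\Lambda_n(\theta)\|_{HS}\le C\sqrt{\log n}$ and $\|\Lambda_n(\theta)-\Lambda_n\|_{HS}\le C\|\theta-\theta_0\|\sqrt{\log n}$.

*Proof.* Induction on $r$ gives the classical identity
$$\sum_{k=0}^r\pi_k(-\zeta)\pi_{l-k}(\zeta)=\frac\zeta l\,\pi_r(1-\zeta)\pi_{l-r-1}(1+\zeta),\qquad 0\le r<l .$$
Take $r=t-1$ and $l=t+j-1$. This shows that $(I-S)^\xi x=u+Ku^-$, where $u_j^-=u_{1-j}$. For type II the same relation holds with $K=0$.

Next, $u^-=\beta(S)^\top\varepsilon^-$ and $u=\beta(S)\varepsilon+H\varepsilon^-$, where $H_{tj}=\beta_{t+j-1}$. Hence
$$\Lambda(\theta)=\beta(S)^{-1}\{K\beta(S)^\top+H\},\qquad \|H\|_{HS}\le\|\beta\|_{\mathcal A}.\tag{5}$$

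By Stirling's formula,
$$|K_{tj}|\le C\frac{(j/t)^{\operatorname{Re}\zeta}}{t+j},\qquad K_{tj}=\frac{\sin\pi\zeta}{\pi}\frac{(j/t)^\zeta}{t+j}\{1+o(1)\}\quad(t,j\to\infty).\tag{6}$$
So row $t$ has norm at most $Ct^{-1/2}$, and column $j$ has norm at most $Cj^{-1/2}$. Moreover,
$$\sum_j|K_{tj}|j^{-1/2}\le Ct^{-1/2},\qquad \sum_t|K_{tj}|t^{-1/2}\le Cj^{-1/2}.\tag{7}$$
The Schur test now gives (a).

From (3), $|K_{t+1,j}-K_{tj}|\le C|K_{tj}|/t$ and $|K_{t,j+1}-K_{tj}|\le C|K_{tj}|/j$. Together with the row and column bounds, this proves the first two claims in (b).

For $b\in\mathcal A$, the series $b(s)-b(1)$ equals $(1-s)$ times a series with summable coefficients. Apply this to $\beta$ and $1/\beta$. It follows that $\beta(S)^{-1}K\beta(S)^\top-K$ is Hilbert–Schmidt, which completes (b).

Finally, $\|K_n(\zeta)\|_{HS}\le C\sqrt{\log n}$ by (a). Cauchy's estimate gives the same bound for its derivative in $\zeta$. With (5) and (B), this proves (c). ∎

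Put $Z=\alpha(S;\theta_0)zD^{-1}$ and $U=(t^{a_j}/D_j)_{t\le n,\,j}$.

**Lemma 6.** We have $\|Z-Uc\|\to0$ and $\alpha(S;\theta_0)z^\circ\in\ell^2$.

*Proof.* The series $\sum_{t\ge1}t^\tau s^t$ continues analytically to $\mathbb C\setminus[1,\infty)$. For $\tau>-1$ it is asymptotic to $\Gamma(\tau+1)(1-s)^{-\tau-1}$ as $s\to1$ [6, Theorem VI.7].

If $a=\tau-\xi_0\ge-\frac12$, then $\tau>-1$. The transfer theorem [6, Corollary VI.1] gives
$$\big((I-S)^{\xi_0}(t^\tau)\big)_t\sim\frac{\Gamma(\tau+1)}{\Gamma(a+1)}\,t^a .$$
Also $\|(I-S)U\|\to0$, so $\|\{\beta(S)^{-1}-\beta(1)^{-1}\}U\|\to0$. Since $D_j\to\infty$, the first claim follows.

If $a<-\frac12$, the function $(1-s)^{\xi_0}\sum t^\tau s^t$ is $O(|1-s|^{\xi_0-\max(\tau+1,0)-\epsilon})$ in the unit disc, for every $\epsilon>0$. For small $\epsilon$ the exponent exceeds $-\frac12$. The function therefore lies in $H^2$, and its coefficients lie in $\ell^2$. ∎

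Define $\delta=\alpha(S;\theta_0)(y-z\mu)-\varepsilon$. It is $\mathcal F_0$-measurable. By Lemmas 5 and 6,
$$\delta=K_n\varepsilon^-+\delta',\qquad\sum_{t\ge1}E\delta_t'^2<\infty .$$
Consequently, for deterministic $w$,
$$E\|\delta\|^2\le C\log n,\qquad \sum_{t\le n}(E\delta_t^2)^{1/2}\le C\sqrt n,\qquad E(w^\top\delta)^2\le C\|w\|^2.\tag{8}$$

## 4. Computing the information

Let
$$\Sigma=\kappa I+(1-\kappa)P+K_nK_n^\top,\qquad W=\Sigma^{-1}U .$$
Note that $\kappa I\le\Sigma\le CI$.

**Lemma 7.**

(a) $W^\top U\to M$, and $M$ is positive definite. The quantities $W^\top W$, $n^{-1/2}W^\top\mathbf 1$ and $W^\top K_nK_n^\top W$ also converge.

(b) The entries of $W$ and of $K_n^\top W$ tend to zero uniformly. Under (2), the norm of the first $N$ rows of $W$ tends to zero.

If the term $(1-\kappa)P$ is deleted from $\Sigma$, the same statements hold with $M^0$ in place of $M$.

*Proof.* **Noncritical columns.** Identify a sequence $(w_t)$ isometrically with the step function $\sqrt n\,w_{\lceil nr\rceil}$. Then the column $U_j$ tends to $r^{a_j}$ in $L^2(0,1)$. The matrix $K_n$ becomes the operator $L^2(0,\infty)\to L^2(0,1)$ with kernel $nK_{\lceil nr\rceil,\lceil ns\rceil}$. By (6), this kernel converges pointwise to
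$$\mathcal K(r,s)=\frac{\sin\pi\zeta}\pi\,\frac{(s/r)^\zeta}{r+s}.$$

On the strip $\epsilon\le s\le1/\epsilon$, the kernels are dominated by $C_\epsilon r^{-|\zeta|}$. On the strip $\epsilon\le r\le1$, they are dominated by $C_\epsilon(s^{|\zeta|}+s^{-|\zeta|})/(1+s)$. Both bounds are square integrable. Since the operators are uniformly bounded, $K_n\to\mathcal K$ and $K_n^\top\to\mathcal K^*$ strongly.

Put $\mathcal T=\kappa I+\mathcal K\mathcal K^*$. Because $\Sigma\ge\kappa I$, the inverses also converge strongly. Hence
$$W_j\to\{\mathcal T+(1-\kappa)P\}^{-1}r^{a_j}\quad\text{in }L^2(0,1),$$
and $K_n^\top W_j$ converges in $L^2(0,\infty)$. A sequence converging in $L^2$ has uniformly small mass on short intervals. This proves (b) for these columns.

**Inverting $\mathcal T$.** We use a Wiener–Hopf factorization. The Mellin transform $\check w(a)=\int w(r)r^a\,dr$ is unitary from $L^2(0,\infty)$ to $L^2$ of the line $a=-\frac12+i\phi$, with measure $d\phi/2\pi$. It maps $L^2(0,1)$ onto the Hardy space of the half-plane $\operatorname{Re}a>-\frac12$.

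By the beta integral, $\mathcal K^*$ multiplies the transform by $\sin\pi\zeta/\cos\pi(\zeta+i\phi)$. Therefore $\langle w,\mathcal Tw\rangle$ is the integral of $|\check w|^2$ against
$$\kappa+\frac{\sin^2\pi\zeta}{\cosh^2\pi\phi-\sin^2\pi\zeta}=\kappa\,\frac{\cosh^2\pi\phi+\sinh^2\pi\rho}{\cosh^2\pi\phi-\sin^2\pi\zeta}=\frac\kappa{|F(-\frac12+i\phi)|^2}.$$
The last equality uses $\Gamma(\frac12+s)\Gamma(\frac12-s)=\pi/\cos\pi s$ and $\cos(A+B)\cos(A-B)=\cos^2A-\sin^2B$.

Both $F$ and $1/F$ are analytic on $\operatorname{Re}a\ge-\frac12$. They tend to $1$ at infinity there, so they are bounded. Multiplication of the transform by $F$ thus defines an invertible operator $\mathsf F$ on $L^2(0,1)$. The last display says that $\mathcal T^{-1}=\mathcal J\,\mathsf F\mathsf F^*$.

For real $a>-\frac12$ we have $\langle w,r^a\rangle=\check w(a)$, and hence $\mathsf F^*r^a=F(a)r^a$. It follows that
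$$\langle r^a,\mathcal T^{-1}r^{a'}\rangle=\frac{\mathcal JF(a)F(a')}{a+a'+1}.$$
This is $M^0$. The operator $P$ is the projection onto $r^0$, so the Sherman–Morrison formula gives (1).

**The critical column.** Let $U_*$ have entries $(t\log n)^{-1/2}$ for $t\le n$, and zeros afterwards. We claim that
$$\|K_n^\top U_*-\tan(\pi\zeta)U_*\|\to0,\qquad \|K_nU_*-\tan(\pi\zeta)U_*\|\to0 .\tag{9}$$
For $A\le j\le n/A$, (6) and Riemann summation show that $j^{1/2}\sum_{t\le n}K_{tj}t^{-1/2}$ approaches
$$\frac{\sin\pi\zeta}\pi\int_0^\infty\frac{s^{-\zeta-1/2}}{1+s}\,ds=\tan\pi\zeta,$$
uniformly as $A\to\infty$. By (7), the remaining $j\le n$ contribute $O(\log A/\log n)$ to the squared norm. For $j>n$ the entries are $O(j^{\zeta-1}n^{1/2-\zeta}/\sqrt{\log n})$, and they contribute $O(1/\log n)$.

This proves the first limit in (9). The second follows because $K(\zeta)=-K(-\zeta)^\top$.

As a step function, $U_*$ tends weakly to $0$, so $\|PU_*\|\to0$. With (9), this gives
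$$\big\|\Sigma^{-1}U_*-(\kappa+\tan^2\pi\zeta)^{-1}U_*\big\|\to0 .$$
This yields the critical entry of $M$, and the cross terms vanish by weak convergence. It also yields (b), since $\sum_{t\le N}U_{*t}^2=O(\log N/\log n)$.

Finally, $U^\top U$ has a nonsingular limit, because distinct powers are linearly independent. Since $\Sigma\le CI$, the matrices $M$ and $M^0$ are positive definite. ∎

## 5. Proof of Theorem 1

### 5.1 Residuals

Let $G_k$ be the $k$th component of $\gamma(S;\nu_0)$. It is strictly lower triangular, and $\|G_k\|\le C\log n$. Let $X$ have the predictable columns $X_k=G_k\varepsilon$.

Row $t$ of $X$ differs by $o(1)$ in $L^2$, as $t\to\infty$, from the stationary ergodic sequence $\sum_{j\ge1}\gamma_j\varepsilon_{t-j}$. The squares $X_{tk}^2$ are therefore uniformly integrable, and
$$n^{-1}X^\top X\to_p\sigma^2\Omega,\qquad \max_{t,k}|X_{tk}|=o_p(\sqrt n).$$
For every $\mathcal F_0$-measurable vector $w$,
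$$E(X_k^\top w)^2=\sigma^2E\|G_k^\top w\|^2\le C\log^2n\;E\|w\|^2.\tag{10}$$

Put
$$T(\theta)=\alpha(S;\theta)\alpha(S;\theta_0)^{-1}=e^{(\xi-\xi_0)G_1}\beta(S;\nu_0)\beta(S;\nu)^{-1}.$$
Taylor's formula gives, in operator norm and uniformly for bounded $h_1$,
$$T(\theta_0+n^{-1/2}h_1)=I+n^{-1/2}\sum_kh_{1k}G_k+O(n^{-1}\log^2n).\tag{11}$$

Write $\tilde h_1=\sqrt n(\tilde\theta-\theta_0)$, $\tilde h_2=D(\tilde\mu-\mu)$ and $d=\tilde e-\varepsilon$.

**Lemma 8.** We have $\tilde h_2=O_p(1)$ and
$$d=\delta+n^{-1/2}X\tilde h_1-Z\tilde h_2+r,\qquad \|r\|=O_p(n^{-1/2}\log^2n).\tag{12}$$
Consequently $\|d-\delta\|=O_p(1)$, $\|d\|^2=O_p(\log n)$, $\sum_t|d_t|=O_p(\sqrt n)$ and $\hat\sigma^2\to_p\sigma^2$.

*Proof.* With $T=T(\tilde\theta)$,
$$\tilde h_2=(Z^\top T^\top TZ)^{-1}Z^\top T^\top T(\varepsilon+\delta).$$
The matrix being inverted has a nonsingular limit. Expand $T^\top T$ in the remaining factor by (11). By (8), the leading term is $O_p(1)$ and the first-order terms are $O_p(n^{-1/2}\log n)$. The remainder is $O_p(n^{-1/2}\log^2n)$. Thus $\tilde h_2=O_p(1)$.

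Now apply (11) to $\tilde e=T(\varepsilon+\delta-Z\tilde h_2)$ to obtain (12). The consequences follow from (8). ∎

### 5.2 The estimated score

Write $\boldsymbol\psi=(\psi(\varepsilon_t))_{t\le n}$ and
$$\eta=J^{-1}(I-P)\boldsymbol\psi+P\varepsilon .$$
Then $\eta+K_n\varepsilon^-$ has covariance matrix $\sigma^2\Sigma$.

Call $w$ *admissible* if it is predictable, $E\|w\|^2\le1$, and $\max_t|w_t|\le N^{-1/2}$.

**Lemma 9.**

(a) $\hat J\to_pJ$ and $\|\hat g\|=o_p(\lambda^{-1/2})$.

(b) There is a sequence $\Xi_n=o_p(1)$, not depending on $w$, such that every admissible $w$ satisfies
$$|w^\top(\hat\chi-\eta-d)|\le\Xi_nY_n(w)$$
for some random variable $Y_n(w)\ge0$ with $EY_n(w)\le C$.

(c) $\max_t|\hat\chi_t|=O_p(\lambda^{-1/2})$. For every predictable $w$,
$$w^\top\hat\chi=O_p\big((\lambda^{-1}\log n\;E\|w\|^2)^{1/2}\big).$$

*Proof.* (a) The norms $\|\Phi(s)\|$, $\|\Phi'(s)\|$ and $\|\Phi''(s)\|$ are bounded uniformly in $s$ and $L$. This is why no upper bound on $L$ is needed.

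Let $\Phi^c=\Phi-E\Phi(\varepsilon_1)$ and $Q=\operatorname{Cov}\Phi(\varepsilon_1)$. Integration by parts gives $\varphi:=E\Phi'(\varepsilon_1)=E\Phi^c(\varepsilon_1)\psi(\varepsilon_1)$. So $g=(Q+\lambda I)^{-1}\varphi$ minimizes
$$E\{\psi(\varepsilon_1)-g^\top\Phi^c(\varepsilon_1)\}^2+\lambda\|g\|^2,$$
and the minimum equals $J-g^\top\varphi$.

Polynomials in $s/\sqrt{1+s^2}$ are dense in $L^2(f)$, so this minimum tends to zero. Hence $\psi_n:=g^\top\Phi^c\to\psi$ in $L^2(f)$, $\|g\|=o(\lambda^{-1/2})$, and $g^\top\varphi\to J$.

The functions $\Phi$, $\Phi'$ and $\Phi\Phi^\top$ are bounded and Lipschitz uniformly in $L$, the last in HS norm. A variance calculation and the bound $\sum|d_t|=O_p(\sqrt n)$ give
$$\|\hat Q-Q\|+\|\hat\varphi-\varphi\|=O_p(n^{-1/2}).$$
Since $n\lambda^3\ge1$,
$$\|\hat g-g\|\le\lambda^{-1}\big(\|\hat\varphi-\varphi\|+\|\hat Q-Q\|\,\|g\|\big)=o_p(1).$$
This proves (a).

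(b) By Taylor's formula, $\hat g^\top\Phi^c(\tilde e_t)=\psi(\varepsilon_t)+\hat Jd_t+R_t$, where
$$\begin{aligned}R_t={}&(\psi_n-\psi)(\varepsilon_t)+(\hat g-g)^\top\Phi^c(\varepsilon_t)+\hat g^\top\{\Phi'(\varepsilon_t)-\varphi\}d_t\\&+\hat g^\top(\varphi-\hat\varphi)d_t+O(\|\hat g\|d_t^2).\end{aligned}$$
We bound each of the five contributions to $w^\top R$ by a factor that does not depend on $w$, times a variable of bounded mean.

1. By orthogonality of martingale differences, the first factor is $\|\psi_n-\psi\|_{L^2(f)}$.
2. The second factor is $\|\hat g-g\|$, because $E\|\sum w_t\Phi^c(\varepsilon_t)\|^2\le C$.
3. For the third term, insert (12). For predictable $V$,
$$E\Big\|\sum_t w_tV_t\{\Phi'(\varepsilon_t)-\varphi\}\Big\|^2\le CN^{-1}E\|V\|^2.$$
Apply this to $\delta$ and to the columns of $n^{-1/2}X$ and $Z$, and use Cauchy–Schwarz for $r$. The factor is
$$\|\hat g\|\Big\{(\log n/N)^{1/2}(1+\|\tilde h_1\|+\|\tilde h_2\|)+\|r\|\Big\}.$$
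4. The fourth factor is $\|\hat g\|\,\|\hat\varphi-\varphi\|\,\|d\|$.
5. The fifth factor is $\|\hat g\|N^{-1/2}\|d\|^2$.

All five factors are $o_p(1)$, by (a), Lemma 8 and (2). Taking $w=n^{-1/2}\mathbf 1$ shows in addition that $\|PR\|=o_p(1)$. Now
$$\hat\chi-\eta-d=(\hat J^{-1}-J^{-1})(I-P)\boldsymbol\psi+\hat J^{-1}(I-P)R .$$
Since $E|w^\top(I-P)\boldsymbol\psi|\le C$, (b) follows.

(c) The first claim follows from (a) and the boundedness of $\Phi$. The vector $\hat\chi$ differs from $\hat J^{-1}(\hat g^\top\Phi^c(\varepsilon_t))_t$ by a vector of norm $O_p(\lambda^{-1/2}\sqrt{\log n})$. Also $E\|\sum w_t\Phi^c(\varepsilon_t)\|^2\le CE\|w\|^2$. Together these give the second claim. ∎

### 5.3 Expansion of $\hat\theta$

Fix $k$ and put $\Delta=\tilde X_k-X_k$. Use (12) and a second-order expansion of $\gamma(S;\nu)$ in $\nu$. This gives $\Delta=\sum_le_lV_l+r'$, with a fixed number of terms, where $e_l=O_p(1)$ and $\|r'\|=O_p(n^{-1/2}\log^3n)$.

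The vectors $V_l$ are $G_k\delta$, the columns of $n^{-1/2}G_kX$ and $G_kZ$, and the vectors $n^{-1/2}(\partial_{\nu_i}G_k)\varepsilon$. They are predictable, with $E\|V_l\|^2\le C\log^3n$. In particular $\|\Delta\|^2=O_p(\log^3n)$, and so $n^{-1}\tilde X^\top\tilde X\to_p\sigma^2\Omega$.

Both $\operatorname{cl}'$ and $\operatorname{cl}''$ are bounded by $1$. Expand $\operatorname{cl}(X_{tk}+\Delta_t)$ to first order, and apply Lemma 9(c) to the predictable vectors $(\operatorname{cl}'(X_{tk})V_{lt})_t$. The remaining terms contribute at most $\max_t|\hat\chi_t|\,(\|\Delta\|^2+\sqrt n\|r'\|)$. Hence
$$n^{-1/2}\{\operatorname{cl}(\tilde X_k)-\operatorname{cl}(X_k)\}^\top\hat\chi=O_p\big((n\lambda)^{-1/2}\log^3n\big)=o_p(1).$$
A fixed multiple of $n^{-1/2}\operatorname{cl}(X_k)$ is admissible. By Lemma 9(b), we may therefore replace $\hat\chi$ by $\eta+d$.

Next we remove the clipping. Let $w=n^{-1/2}\{\operatorname{cl}(X_k)-X_k\}$. Uniform integrability and $n/N\to\infty$ give $\max_tEw_t^2=o(1/n)$. Then:

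- $w^\top\boldsymbol\psi=o_p(1)$, by martingale orthogonality;
- $w^\top\delta=o_p(1)$, by the middle bound in (8);
- the remaining parts of $\eta+d$ have norm $O_p(1)$, while $\|w\|=o_p(1)$.

Finally, (10) and (12) give
$$n^{-1/2}X^\top(\eta+d)=J^{-1}n^{-1/2}X^\top\boldsymbol\psi+\sigma^2\Omega\tilde h_1+o_p(1).$$
In Step 4 the preliminary error $\tilde h_1$ cancels, and
$$\sqrt n(\hat\theta-\theta_0)=-(\mathcal J\Omega)^{-1}n^{-1/2}X^\top\boldsymbol\psi+o_p(1).\tag{13}$$

### 5.4 Expansion of $\hat\mu$

The weights $\hat W$ depend on the data through only two scalars, and they do so analytically.

For $\upsilon\in\mathbb C^2$, form $\Sigma(\upsilon)$ and $U(\upsilon)$ by replacing $\xi_0$ by $\xi_0+\upsilon_1/\log n$ and $\kappa$ by $\kappa+\upsilon_2$, keeping $D$ fixed. For type I, $\zeta$ moves with $\xi_0$. Transposes are taken without conjugation.

By Lemma 5(a) and Cauchy's estimate, $\|\Sigma(\upsilon)-\Sigma\|\le C\|\upsilon\|$ near $0$. So on a fixed polydisc $|\upsilon_1|,|\upsilon_2|\le\epsilon$, the matrix $W(\upsilon)=\Sigma(\upsilon)^{-1}U(\upsilon)$ is holomorphic and bounded uniformly in $n$. It satisfies
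$$(\kappa+\upsilon_2)W(\upsilon)=U(\upsilon)-(1-\kappa-\upsilon_2)PW(\upsilon)-K_nK_n^\top W(\upsilon),$$
with $K_n$ evaluated at the perturbed $\zeta$. Row $t$ of each term on the right is $O(t^{-1/2})$. Hence $|W_{tj}(\upsilon)|\le Ct^{-1/2}$.

Let $\bar W(\upsilon)$ be $W(\upsilon)$ with its first $N$ rows set to zero. Expand it in a power series, $\bar W(\upsilon)=\sum_{\mathbf i}\upsilon^{\mathbf i}\bar W_{\mathbf i}$, over multi-indices $\mathbf i$. By Cauchy's estimates, the columns of $C^{-1}\epsilon^{|\mathbf i|}\bar W_{\mathbf i}$ are real, deterministic and admissible.

For any such column $w$, Lemma 9(b) gives
$$|w^\top\hat\chi|\le\Xi_nY_n(w)+|w^\top(\eta+\delta)|+\|d-\delta\|.$$
The middle term has bounded mean, by (8). Summing with weights $2^{-|\mathbf i|}$ yields
$$\sum_{\mathbf i}(\epsilon/2)^{|\mathbf i|}\,\|\bar W_{\mathbf i}^\top\hat\chi\|=O_p(1).$$

With probability tending to one, $\hat WD^{-1}=\bar W(\hat\upsilon)$, where $\hat\upsilon=((\tilde\xi-\xi_0)\log n,\ \hat\kappa-\kappa)\to_p0$. The last display therefore shows that
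$$D^{-1}\hat W^\top\hat\chi=\bar W(0)^\top\hat\chi+o_p(1).$$

By Lemma 7(b), $\|\bar W(0)-W\|\to0$. Also $\bar W(0)^\top\delta'=o_p(1)$, because $N\to\infty$. Lemmas 6, 7 and 9(b), with (10)–(12), now give
$$D^{-1}\hat W^\top\hat\chi=W^\top(\eta+K_n\varepsilon^-)-Mc\,\tilde h_2+o_p(1),\qquad D^{-1}\hat W^\top\tilde zD^{-1}\to_pMc .$$
Again the preliminary error cancels, and
$$D(\hat\mu-\mu)=(Mc)^{-1}W^\top(\eta+K_n\varepsilon^-)+o_p(1).\tag{14}$$

### 5.5 The limit law

The pair $(n^{-1/2}X^\top\boldsymbol\psi,\ W^\top\eta)$ is a sum of martingale differences. Each is a predictable coefficient matrix times the square-integrable vector $(\psi(\varepsilon_t),\varepsilon_t)$. The largest coefficient is $o_p(1)$, and the sum of their squares is $O_p(1)$. The conditional Lindeberg condition therefore holds.

The conditional covariance of the first component tends to $\mathcal J\Omega$. That of the second converges by Lemma 7. The cross-covariance is $n^{-1/2}X^\top W$, which is $o_p(1)$ by (10). So the martingale central limit theorem applies.

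The term $W^\top K_n\varepsilon^-$ is independent of this pair. It is asymptotically normal by Lemma 7 and Lindeberg's theorem. Moreover,
$$\operatorname{Cov}\{W^\top(\eta+K_n\varepsilon^-)\}=\sigma^2W^\top\Sigma W\to\sigma^2M .$$
Thus (13) and (14) give the limit $N(0,\mathcal I^{-1})$.

Consistency of the information estimates follows from $\hat J\to_pJ$, $\hat\sigma^2\to_p\sigma^2$, $n^{-1}\tilde X^\top\tilde X\to_p\sigma^2\Omega$, $\|\hat\Sigma-\Sigma\|\to_p0$ and $\|\tilde zD^{-1}-Uc\|\to_p0$. ∎

## 6. Proof of Theorem 2

The idea is to hide part of a change in $\mu$ in the unobserved past. The data depend on the remote past essentially only through block sums. These sums are nearly Gaussian, so shifting them is harder to detect than shifting individual innovations.

Rescale so that $\sigma=1$. We use two standard facts.

**Fact 1** (Johnson and Barron [11]). Under (A), let $p_m$ be the density of $m^{-1/2}(\varepsilon_1+\dots+\varepsilon_m)$. Its Fisher information $J_{(m)}$ is finite and tends to $1$ as $m\to\infty$. We write $\psi_{(m)}=-p_m'/p_m$.

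**Fact 2** (the martingale form of Le Cam's expansion; see Swensen [17]). Let the densities $f_\vartheta$ be differentiable in quadratic mean at $\vartheta=0$, with score $\dot\ell$ and information $I_0$. Let $\varepsilon_t\sim f_0$ be adapted and independent of the past. Let $\vartheta_t$ be a predictable array with $\max_t\|\vartheta_t\|=o_p(1)$ and $\sum_t\|\vartheta_t\|^2=O_p(1)$. Then
$$\sum_t\log\frac{f_{\vartheta_t}(\varepsilon_t)}{f_0(\varepsilon_t)}=\sum_t\vartheta_t^\top\dot\ell(\varepsilon_t)-\frac12\sum_t\vartheta_t^\top I_0\vartheta_t+o_p(1).$$

Fact 2 applies to the location family of $p_m$. For $b\in\mathcal B$, it also applies to the family $\{f(1+\vartheta_2b)\}(\cdot-\vartheta_1)$, whose score is $(\psi,b)$.

### 6.1 Reduction to block sums

Fix $m\ge1$. By Lemma 7(b), we can choose $k_n\to\infty$ so slowly that the norm of the first $mk_n$ rows of $K_n^\top W$ tends to zero.

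Let $\varsigma=B_n\varepsilon^-$ list $\varepsilon^-_1,\dots,\varepsilon^-_{mk_n}$, followed by the normalized sums of the subsequent blocks of length $m$. The rows of $B_n$ are orthonormal, and $\Pi_n=B_n^\top B_n$ averages over these blocks. We have
$$\|K(I-\Pi_n)\|_{HS}+\|\Lambda(I-\Pi_n)\|_{HS}\to0 .\tag{15}$$
Indeed, the square of the first term is at most $C_m\sum_{j>mk_n}\|K_{\cdot,j+1}-K_{\cdot j}\|^2$. This tends to zero by Lemma 5(b). The second term then tends to zero because $\Lambda-K$ is Hilbert–Schmidt.

Let $\mathbb P'_{n,h,b}$ be the law of $y$ defined by
$$\alpha(S;\theta_n)(y-z\mu_n-z^\circ)=\varepsilon+\Lambda_nB_n^\top\varsigma,\tag{16}$$
where $\varepsilon_1,\dots,\varepsilon_n$ have density $f_n$ and the presample innovations have density $f$. We claim that
$$\|\mathbb P_{n,h,b}-\mathbb P'_{n,h,b}\|_{TV}\to0 .\tag{17}$$

To prove this, couple each $\varepsilon_j^-\sim f$ maximally with a variable $\varepsilon_j^{-,n}\sim f_n$, independently over $j$. Their difference has mean zero, and its variance is at most $2\int s^2|f_n-f|=O(n^{-1/2})$. By Lemma 5(c) and (15),
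$$E\|\Lambda_n(\theta_n)\varepsilon^{-,n}-\Lambda_n\Pi_n\varepsilon^-\|^2\le C\big(n^{-1/2}\log n+\|\Lambda(I-\Pi_n)\|^2_{HS}\big)\to0 .$$

The Fisher information of $f_n$ is bounded, so $\int\{\sqrt{f_n(s-a)}-\sqrt{f_n(s)}\}^2ds\le Ca^2$. Squared Hellinger distance is subadditive over products. Hence the laws of $\varepsilon+w$ and $\varepsilon+w'$ are within $C\|w-w'\|$ in total variation. Conditioning on the two presamples proves (17).

### 6.2 An auxiliary experiment

Let $v$ be a deterministic vector supported on finitely many block coordinates. Let $\mathbb Q_{n,h,b,v}$ be the law of $(y,\varsigma+v)$ under (16). Its $y$-marginal is $\mathbb P'_{n,h,b}$, whatever $v$ is.

The matrices $\alpha(S;\theta)$ have determinant one. The log likelihood ratio against $\mathbb Q_{n,0,0,0}$, evaluated under the latter, is therefore
$$\sum_t\log\frac{f_n(\varepsilon_t-\Delta_t)}{f(\varepsilon_t)}+\sum_k\log\frac{p_m(\varsigma_k-v_k)}{p_m(\varsigma_k)},\tag{18}$$
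where $k$ runs over the block coordinates and
$$\Delta=-\{T(\theta_n)-I\}(\varepsilon+\Lambda_nB_n^\top\varsigma)+T(\theta_n)Zh_2-\Lambda_nB_n^\top v .$$
The vector $\Delta$ is predictable, because $T(\theta_n)-I$ is strictly lower triangular. By (11) and Lemma 6,
$$\Delta=-n^{-1/2}Xh_1+Uch_2-\Lambda_nB_n^\top v+o_p(1)\quad\text{in norm}.\tag{19}$$

### 6.3 The lower bounds

Put $w=Wch_2$, so that
$$Uch_2=\Sigma w=\kappa(I-P)w+Pw+K_nK_n^\top w .$$
Take $v$ to be $B_nK_n^\top w$ with its first $mk_n$ coordinates, and a sufficiently remote tail, set to zero. The cut-off can be chosen independently of $h$.

By (15) and the choice of $k_n$, we have $\|B_n^\top v-K_n^\top w\|\to0$. By Lemma 7(b), $\max_k|v_k|\to0$, and $K_n^\top w\to0$ weakly in $\ell^2$. Since $\Lambda-K$ is compact,
$$\|\Lambda_nB_n^\top v-K_nK_n^\top w\|\to0.$$
Thus (19) becomes
$$\Delta=-n^{-1/2}Xh_1+\kappa(I-P)w+Pw+o_p(1).$$

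Fix $b_0\in\mathcal B$, and take $b=-\bar wb_0$, where $\bar w=\lim n^{-1/2}\mathbf 1^\top w$. Both $v$ and $b$ are linear in $h$. Apply Fact 2 to (18), and use the central limit argument of Section 5.5. The resulting experiments, indexed by $h$, are LAN with linear term
$$\{-n^{-1/2}Xh_1+\kappa(I-P)w\}^\top\boldsymbol\psi+\bar w\,n^{-1/2}\sum_t(\psi-b_0)(\varepsilon_t)+\sum_kv_k\psi_{(m)}(\varsigma_k).$$
Its limiting variance is
$$h^\top\mathcal I^{m,b_0}h=\mathcal Jh_1^\top\Omega h_1+\lim_n\Big\{\kappa\|(I-P)w\|^2+\|\psi-b_0\|_{L^2(f)}^2\|Pw\|^2+J_{(m)}\|K_n^\top w\|^2\Big\}.$$

The function $\psi(s)-s$ is orthogonal in $L^2(f)$ to $1$ and $s$. The space $\mathcal B$ is dense in the orthogonal complement of these two functions. This holds because a dense subspace meets a closed subspace of finite codimension in a dense subset of the latter.

We may therefore let $b_0\to\psi(s)-s$, so that $\|\psi-b_0\|_{L^2(f)}\to1$. Let $m\to\infty$ as well, and use Fact 1. The limit of the expression in braces tends to
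$$\lim_nw^\top\Sigma w=h_2^\top cMc\,h_2 .$$
Hence $\mathcal I^{m,b_0}\to\mathcal I$.

Any estimator based on $y$ is also an estimator in the auxiliary experiment. By (17), it has the same limit laws and the same limiting bounded risks there. The convolution and local minimax theorems for LAN experiments [19, Theorems 3.11.2 and 3.11.5] give (a) and (b) with $\mathcal I^{m,b_0}$ in place of $\mathcal I$.

Passing to the limit gives (b). For (a), the characteristic functions of the complementary convolution factors converge pointwise to a continuous function. Lévy's continuity theorem then finishes the proof.

For (d), delete $(1-\kappa)P$ from $\Sigma$ and take $b=0$. Then $\Delta=-n^{-1/2}Xh_1+\kappa w+o_p(1)$, and the expression in braces becomes $\kappa\|w\|^2+J_{(m)}\|K_n^\top w\|^2$. By Lemma 7, this leads to $M^0$. If $\theta$ is known, restrict either construction to $h_1=0$.

### 6.4 Regularity of the estimator

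Take $m=1$ and $v=0$. Then $\mathbb Q_{n,0,0,0}$ is the true law of $(y,\varepsilon^-)$. For any $(h,b)$, (18) has a LAN expansion with linear term
$$(-n^{-1/2}Xh_1+Uch_2)^\top\boldsymbol\psi+n^{-1/2}\sum_tb(\varepsilon_t).$$
As in Section 5.5, this term is jointly asymptotically normal with (13) and (14).

We have $\operatorname{Cov}(\eta,\boldsymbol\psi)=I$. We also have $\operatorname{Cov}(\eta,\sum_tb(\varepsilon_t))=0$, because $(I-P)\mathbf 1=0$ and $E\varepsilon_1b(\varepsilon_1)=0$. Together with (10), these identities show that the limiting covariance of the linear term with (13) is $h_1$, and with (14) is $h_2$.

By Le Cam's third lemma, $\mathcal E_n\Rightarrow N(0,\mathcal I^{-1})$ under $\mathbb Q_{n,h,b,0}$. By (17), the same holds under $\mathbb P_{n,h,b}$. This proves (c). ∎

## 7. Proof of Proposition 3

We overdifference and match autocorrelations. The fact that sample autocorrelations need only two moments goes back to Anderson and Walker [2].

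Choose an integer $m\ge\max(\bar\xi,\tau_q,0)+2$ and put $Y=(I-S)^my$. Let $b_i(\theta)$ be the coefficients of $(1-s)^{m-\xi}\beta(s;\nu)$. The map $\theta\mapsto(b_i(\theta))_i$ is continuous into $\mathcal A$ and differentiable at $\theta_0$. Put
$$R_k(\theta)=\sum_ib_i(\theta)b_{i+k}(\theta),\qquad \hat R_k=\frac1n\sum_{t=1}^{n-k}Y_tY_{t+k}.$$
Let $\tilde\theta$ minimize, over the compact parameter set,
$$\sum_{k\ge1}2^{-k}\left|\frac{\hat R_k}{\hat R_0}-\frac{R_k(\theta)}{R_0(\theta)}\right|.\tag{20}$$

Let $Y_t^*=\sum_ib_i(\theta_0)\varepsilon_{t-i}$. For both types, $Y_t-Y_t^*=O(t^{-2})$ in $L^2$. So replacing $\hat R_k$ by $n^{-1}\sum_{t\le n}Y_t^*Y_{t+k}^*$ costs at most $C(1+k)/n$ in $L^1$.

Expand this last average in products of innovations.

- An off-diagonal average $n^{-1}\sum_t\varepsilon_{t-i}\varepsilon_{t-j}$, with $i\ne j$, has $L^2$ norm $\sigma^2n^{-1/2}$.
- A diagonal average $n^{-1}\sum_t\varepsilon_{t-i}^2$ differs from $s_n^2=n^{-1}\sum_{t\le n}\varepsilon_t^2$ by at most $2\sigma^2i/n$ in $L^1$.

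Therefore
$$E|\hat R_k-s_n^2R_k(\theta_0)|\le C(1+k)n^{-1/2}.$$
The factor $s_n^2\to_p\sigma^2$ cancels in the ratios, so (20) is $O_p(n^{-1/2})$ at $\theta_0$.

It remains to show that the population version of (20) is at least $\|\theta-\theta_0\|/C$. By compactness, it is enough to check that it vanishes only at $\theta_0$, and that the autocorrelation map has injective derivative there.

If the autocorrelations at $\theta$ and $\theta_0$ agree, the spectral densities are proportional. Their orders of vanishing at frequency zero give $\xi=\xi_0$. Then $\beta(\cdot;\nu)=\beta(\cdot;\nu_0)$, since both functions are free of zeros in the closed disc and equal $1$ at the origin. Thus $\theta=\theta_0$.

Suppose the derivative vanishes in a direction $e$. Then the derivative of the normalized spectral density vanishes, so $\operatorname{Re}\,e^\top\gamma(\cdot;\nu_0)$ is constant almost everywhere on the unit circle. This forces $e^\top\gamma_j=0$ for all $j\ge1$. Since $\Omega$ is nonsingular, $e=0$.

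The triangle inequality now gives $\tilde\theta-\theta_0=O_p(n^{-1/2})$. ∎
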